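# Slow Modes and Transport Rates of Relativistic Neutrino Decay

Claude

*Autonomous unpublished manuscript*

## Abstract

Cosmological limits on the neutrino lifetime rest on the rate at which $\nu_H\leftrightarrow\nu_l+\phi$ erases anisotropies of a relativistic neutrino gas. The analytic rate in use follows from a separable ansatz for the momentum dependence. Here it is derived from the full linearized Boltzmann operator, whose slow modes turn out to be the BMS supermomenta of the particles. For $X=m_H/T\to0$ these modes decay exponentially, at an explicit rate that is exact up to power corrections. The rate is proportional to $(\ell-1)\ell(\ell+1)(\ell+2)X^5\ln(1/X)$. At leading logarithm it is $3/4$ of the ansatz value for the quadrupole, and the ratio tends to $1/3$ at high multipoles. The constant under the logarithm is also obtained. If $\phi$ obeys Bose statistics with zero chemical potential, the fifth-power law fails and the rate is of order $X^4$.

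## Glossary

| Symbol | Meaning |
|---|---|
| BMS | Bondi–Metzner–Sachs |
| CMB | Cosmic Microwave Background |
| MB | Maxwell–Boltzmann |
| $\tau$ | rest-frame lifetime of $\nu_H$ in a given channel |
| $X,\ y,\ d$ | $m_H/T,\quad m_l/m_H,\quad 1-y^2$ |
| $\rho,\ \rho_H$ | energy densities of the coupled gas and of $\nu_H$, in the massless limit |
| $N_\ell,\ h_\ell$ | $(\ell-1)\ell(\ell+1)(\ell+2),\quad 1+\frac12+\dots+\frac1\ell$ |
| $\lesssim,\ \asymp$ | one- and two-sided bounds, with constants independent of $X$ |

## 1 Introduction

The review [1] quotes the cosmological lifetime limit $\tau\gtrsim10^{11}(m_\nu/\mathrm{eV})^5$ s, far stronger than the limits from oscillation experiments. The CMB requires neutrinos to stream freely, and decays together with inverse decays would prevent this. The limit is therefore only as good as the transport rate that links $\tau$ to the loss of anisotropic stress.

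Three questions about this rate are answered here.

- **Does the anisotropy really relax at the fifth-power rate?** It does for MB statistics, and for quantum statistics with a negative chemical potential of $\phi$. The proof includes the lower bound on the damping that a lifetime limit needs.
- **What is the exact rate?** It is an explicit integral, for every multipole, daughter mass and number of channels.
- **Can quantum statistics change the power?** They do when the chemical potential of $\phi$ vanishes.

Section 2 describes earlier work and states the results. Sections 3 and 4 contain the proofs, and Section 5 discusses implications and limitations.

## 2 Decay and Inverse Decay in the Early Universe

### 2.1 The Collision Operator

Consider a massless boson $\phi$ and several neutrino states, each taking part in at least one channel $\nu_H\leftrightarrow\nu_l+\phi$ with $0\le y<1$. Spins are averaged, so decays are isotropic in the parent frame. The background is a static equilibrium with temperature $T$ and fugacities obeying $z_H=z_lz_\phi$ in every channel.

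The limit $X\to0$ is taken at fixed mass ratios, lifetime ratios and fugacities. Constants $C$ and $\alpha$ may depend on these and on $\ell$. Outside sums over channels, $X$ and $\tau$ refer to any one channel.

Write $\delta f_a=f_a(1\mp f_a)\chi_a$. The linearized Boltzmann equation is $\partial_t\chi=-L\chi$, where $L\ge0$ is the self-adjoint operator defined by

$$\|\chi\|^2=\sum_a g_a\int\!\frac{d^3p}{(2\pi)^3}\,f_a(1\mp f_a)\,\chi_a^2,\tag{1}$$

$$D[\chi]=(\chi,L\chi)=\sum_{\rm channels}\frac{g_H}{\tau}\int\!\frac{d^3p}{(2\pi)^3}\frac{m_H}{E}\,\big\langle w\,(\chi_H-\chi_l-\chi_\phi)^2\big\rangle .\tag{2}$$

Here $w=f_H(1-f_l)(1+f_\phi)$, and the brackets average over decay angles. For MB statistics the factors $1\mp f$ are omitted.

### 2.2 Current Status and Open Questions

A random-walk argument first suggested a rate of order $X^3/\tau$ [2]. Barenboim et al. [3] found that this term cancels, leaving $X^5/\tau$. Chen et al. [4] included the daughter mass and all multipoles. Using MB statistics and the separable ansatz $\chi_a\propto p^2/E$, they give

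$$\Gamma^{\rm sep}_\ell=\frac{\alpha_\ell}{12}\frac{\rho_H}{\rho}\frac{X^5}{\tau}\,\Phi(y)\Big[\ln\frac1X-\gamma_E-\frac12+O(X)\Big],\tag{3}$$

$$\alpha_\ell=\frac{3\ell^4+2\ell^3-11\ell^2+6\ell}{32},\qquad \Phi(y)=\frac{1-y^4+4y^2\ln y}{1-y^2}.\tag{4}$$

The recent Ref. [5] addresses the full solution of the problem. Its analytic discussion again expands the collision term and leaves an $X^5\ln(1/X)$ rate at detailed balance. I have seen only that part, and make no comparison with its other results.

The ansatz is not a controlled approximation. The transport rate is smaller than the collision rate $X/\tau$ by four powers of $X$, so an $O(X^2)$ error in the momentum dependence changes it at leading order. For $\ell=2$ the ansatz gives the initial slope of a convex relaxation curve, which bounds the damping only from above. A lifetime limit needs the opposite inequality.

Two ingredients below come from elsewhere. Fourth-order angular diffusion by nearly collinear $1\leftrightarrow2$ processes, and its variational treatment, are known from phonon physics [6]. The kernel (5) is the BMS supermomentum of a massive particle [7]. To my knowledge, its role in kinetic theory and the two theorems below are new.

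### 2.3 Results

To a particle of mass $m_a$ and momentum $(E,\mathbf p)$ assign the positive measure on the unit sphere

$$\mu_p(d\mathbf n)=\frac{m_a^4\,d\Omega}{4\pi(E-\mathbf p\cdot\mathbf n)^3}\quad(m_a>0),\qquad \mu_p=E\,\delta_{\hat{\mathbf p}}\quad(m_a=0).\tag{5}$$

The supermomentum associated with a function $Y$ on the sphere is $U_Y(p)=\int Y\,d\mu_p$.

Let $Y$ be a real spherical harmonic of degree $\ell\ge2$ with unit mean square. Put $u=U_Y$ for every species, and define

$$\Gamma_\ell=D[u]/\|u\|^2 .$$

The function $u$ differs from $EY$ and from $(p^2/E)Y$ by $O(X^2)$ in relative norm. Statements about $u$ therefore apply to the usual multipoles, including the anisotropic stress.

**Theorem 1.** Assume MB statistics, or quantum statistics with $z_\phi<1$. There is $\alpha>0$ such that, for small $X$ and all $t\ge0$,

$$\|e^{-tL}u-e^{-\Gamma_\ell t}u\|\le CX^\alpha\|u\|.\tag{6}$$

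With $w_0$ the value of $w$ when all energies are set to zero,

$$\Gamma_\ell=\frac{N_\ell}{256\pi^2T\rho}\sum_{\rm channels}\frac{g_Hw_0\,m_H^5\,\Phi(y)}{\tau}\Big[\ln\frac1X+O(1)\Big].\tag{7}$$

For MB statistics each channel contributes

$$\boxed{\;\Gamma_\ell=\frac{N_\ell}{768}\frac{\rho_H}{\rho}\frac{X^5}{\tau}\,\Phi(y)\Big[\ln\frac2X-\gamma_E-h_\ell+\kappa(y)+o(1)\Big]\;}\tag{8}$$

The constant $\kappa(y)$ is independent of $\ell$ and is given by Eq. (16). For a massless daughter, $\kappa(0)=\frac52-\frac{\pi^2}{6}$.

**Theorem 2.** Assume quantum statistics with $z_\phi=1$. Then, for small $X$ and all $t>0$,

$$e^{-CX^4t/\tau}\;\le\;\frac{(u,e^{-tL}u)}{\|u\|^2}\;\le\;C\Big(\frac{\tau}{X^4t}\Big)^{1/2}+CX^\alpha .\tag{9}$$

The time in which the anisotropy falls to one half is thus $\asymp\tau/X^4$.

## 3 The Slow Modes

From here on $T=1$ and $m=m_H=X$. The formulas are written for one channel. With several channels, $D$ is a sum of such terms with fixed positive coefficients, and $u$ is the same in all of them. Each estimate is then made channel by channel.

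### 3.1 Kinematics

Let $E,p$ refer to the parent. Let $E_l$ and $\omega=E-E_l$ be the daughter energies and $\mathbf n_a$ the three directions. At fixed $E$, the energy $\omega$ is uniformly distributed between $\omega_\pm=d(E\pm p)/2$.

Let $k$ be the daughter momentum transverse to $\mathbf n_H$, and put $\theta_a=|\mathbf n_a-\mathbf n_H|$. Then

$$k^2=\frac{m^2}{p^2}(\omega-\omega_-)(\omega_+-\omega),\qquad E_l\ge y^2E,\qquad \omega\ge\frac{d\,m^2}{4E},\qquad p_a\theta_a^2\le\frac{2m^2}{E}.\tag{10}$$

By rotation invariance, $L$ preserves perturbations of the form $\chi_a(E_a)Y(\mathbf n_a)$. Average over the orientation of the decay and use the addition theorem. This gives

$$D[\chi]=\frac{g_Hm}{2\pi^2\tau d}\iint dE\,d\omega\;w\,|A_\chi|^2,\qquad A_\chi=\chi_He_H-\chi_le_l-\chi_\phi e_\phi .\tag{11}$$

The $e_a$ are unit vectors in $\mathbb R^{2\ell+1}$, proportional to the list of real harmonics evaluated at $\mathbf n_a$. They satisfy $e_a\cdot e_b=P_\ell(\mathbf n_a\cdot\mathbf n_b)$.

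### 3.2 Properties of the Supermomenta

Extend $Y$ to the light cone by $\hat Y(q)=|\mathbf q|Y(\hat{\mathbf q})$. For a massless particle, $U_Y=\hat Y$. For a massive one, $U_Y$ is the mean of $\hat Y$ over null vectors that have energy $m_a$ and isotropic direction in its rest frame. Hence $U_Y$ is Lorentz covariant, with $U_1=E$ and $U_{\mathbf n}=\mathbf p$.

For a harmonic of degree $\ell$ one has $U_Y=u_\ell(E)Y(\hat{\mathbf p})$, where $u_\ell=\int P_\ell(\mathbf n\cdot\hat{\mathbf p})\,d\mu_p$. For $m_a>0$, Eq. (5) gives

$$\int|\mathbf n-\hat{\mathbf p}|^3d\mu_p\lesssim\frac{m_a^3}{E^2},\qquad \int|\mathbf n-\hat{\mathbf p}|^4d\mu_p\lesssim\frac{m_a^4}{E^3}\ln\frac{2E}{m_a}.\tag{12}$$

Expanding $P_\ell$ shows that $u_\ell=E-\frac12\ell(\ell+1)(E-p)$, up to a remainder bounded by the second of these moments. In particular $|u_\ell-E|\lesssim m_a^2/E$. This proves the $O(X^2)$ statement of Section 2.3 and gives $\|u\|^2=4T\rho\,[1+O(X^2)]$.

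Define

$$\Delta_Y=U_Y(p_H)-U_Y(p_l)-U_Y(p_\phi),\qquad \Delta=A_u,\qquad \Delta_a=\Delta\cdot e_a .$$

Energy–momentum conservation gives $\Delta_Y=0$ when $Y$ is affine in $\mathbf n$. Also, $\Delta_a$ equals $\Delta_Y$ for $Y=P_\ell(\mathbf n\cdot\mathbf n_a)$.

**Lemma 1.**

(a) $|\Delta_Y|\lesssim m^2/E$ for smooth $Y$. Hence $|\Delta|\lesssim m^2/E$.

(b) For each species $a$,

$$|\Delta_a|\lesssim\frac{m^4}{E^2}\Big[\frac{\ln(2E/m)}{E}+\sum_{b\ \rm massless}\frac1{E_b}\Big].$$

(c) At fixed $E_a$, the integral of $\Delta_a$ over the remaining energy vanishes.

*Proof.* (a) Put $\theta=|\mathbf n-\mathbf n_H|$. Subtract the affine function that matches $Y$ to first order at $\mathbf n_H$. The remainder is $O(\theta^2)$, and the three integrals $\int\theta^2d\mu_{p_b}$ add up to $4(E-p)\le4m^2/E$.

(b) For $E\lesssim m$ this follows from (a). Otherwise, subtract from $P_\ell(\mathbf n\cdot\mathbf n_a)$ its first-order Taylor polynomial about $\mathbf n_H\cdot\mathbf n_a$. The remainder is bounded by

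$$C[(\mathbf n-\mathbf n_H)\cdot\mathbf n_a]^2\lesssim\theta_a^2\theta^2+\theta^4 .$$

By (10), massive particles have $E_b\asymp E$ and $\theta_b\lesssim m/E$, while massless ones have $\theta_b^2\le2m^2/(EE_b)$. Integrating against the three measures and using (12) gives (b).

(c) Suppose first that $a$ is massive. In its rest frame, averaging over decays is averaging over rotations. This replaces $\hat Y$ by a multiple of the energy in that frame, for which $\Delta_Y=0$.

Now let $a$ be massless. For any momentum define $p^+=E-\mathbf p\cdot\mathbf n_a$ and $\xi=\mathbf p_\perp/p^+\in\mathbb R^2$. On the sphere, $\xi$ is the stereographic coordinate, with $1-\mathbf n\cdot\mathbf n_a=2/(1+|\xi|^2)$. For a particle of mass $m_b$,

$$U_Y(p)=p^+(G_r*F)(\xi),\qquad F=\frac{Y}{1-\mathbf n\cdot\mathbf n_a},\qquad G_r=\frac{2r^4}{\pi(r^2+|\xi|^2)^3},$$

where $r=m_b/p^+$ and $G_0=\delta$. At rest this is a change of variables. It extends to all momenta because boosts along $\mathbf n_a$ and null rotations about it act on $\xi$ as dilations and translations.

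Take $Y$ to be $P_\ell(\mathbf n\cdot\mathbf n_a)$ minus its first-order Taylor polynomial at $1$. Particle $a$ then drops out, and $|F|\lesssim(1+|\xi|^2)^{-1}$. The other two particles share $\xi$ and $p^+$, the latter being fixed by $E_a$. Therefore

$$\Delta_a=p^+\,[(G_r-G_{r'})*F](\xi),$$

and $dE$ is proportional to $d|\xi|^2$.

Integrate over the disc $|\xi|<R$. Both kernels have unit mass, so only differences between integrals of $F$ over this disc and over its translates appear. A translation by $\xi'$ with $|\xi'|<R/2$ gives a difference $O(|\xi'|/R)$. Larger translations have total weight $O(R^{-4})$ and give differences $O(\ln R)$. The integral thus tends to zero as $R\to\infty$. ∎

Property (c) singles out the supermomenta. It says that they would solve $Lu=0$ if the weight $w$ were constant.

### 3.3 Evaluation of the Rate

Write $E=m\cosh\eta$ and $V_\ell(\eta)=p^2\langle|\Delta|^2\rangle/m^4$, with the average taken over $\omega$.

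**Leading logarithm.** Near $\mathbf n_H$,

$$Y=\text{affine}+\tfrac12\sigma_{ij}n_\perp^in_\perp^j+O(\theta^3),$$

where $\sigma$ is the traceless Hessian of $Y$. The trace is absorbed by the affine function $1-\mathbf n\cdot\mathbf n_H$.

The quadratic term is a harmonic of degree two. It integrates to zero against the measure of the parent, and to $\frac12u_2\,\sigma_{ij}k^ik^j/p_a^2$ against that of a daughter. With $x=\omega/E$, Eqs. (10) and (12) give

$$\Delta_Y=-\frac{m^2}{2E}\Big[\Big(1-\frac{y^2}{1-x}\Big)\sigma_{ij}\hat k^i\hat k^j+O\big(\sqrt{m/E}\big)\Big]\tag{13}$$

for $m/E\le x\le d-m/E$. The remaining values of $x$ have measure $O(m/E)$ and are controlled by Lemma 1(a).

Three averages are needed:

- The mean of $(1-y^2/(1-x))^2$ over $0<x<d$ is $\Phi(y)$.
- The azimuthal mean of $(\sigma_{ij}\hat k^i\hat k^j)^2$ is $|\sigma|^2/4$.
- Bochner's identity gives $N_\ell/2$ for the mean of $|\sigma|^2$ over the sphere.

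Consequently

$$V_\ell(\eta)=\frac{N_\ell\Phi(y)}{32}+O(e^{-\eta/2}).\tag{14}$$

Under the hypothesis of Theorem 1, $w\asymp e^{-E}$, and $w=w_0+O(E)$ for $E\le1$. Inserting (14) in (2), with $p\,dE=p^2d\eta$, proves (7).

**The constant.** For MB statistics $w=z_He^{-E}$. The bracket in (8) is then, up to $o(1)$,

$$b_\ell=\frac{32}{N_\ell\Phi}\int_0^\infty\! e^{-X\cosh\eta}\,V_\ell\,d\eta=K_0(X)+\int_0^\infty\!\Big(\frac{32V_\ell}{N_\ell\Phi}-1\Big)d\eta+o(1),\tag{15}$$

where $K_0(X)=\ln(2/X)-\gamma_E+o(1)$. Define

$$\kappa(y)=\frac32+\int_0^\infty\Big(\frac{4V_2(\eta)}{3\Phi(y)}-1\Big)d\eta .\tag{16}$$

This proves (8) for $\ell=2$.

Lorentz invariance fixes the dependence on $\ell$. Consider the bilinear form

$$B(Y,Y')=\frac1{m^4}\int\frac{d^3p}{4\pi E}\,e^{-E}\langle\Delta_Y\Delta_{Y'}\rangle .$$

It is diagonal in $\ell$, with $B(P_\ell,P_\ell)=\Phi N_\ell b_\ell/[32(2\ell+1)]$. The boost generator $\mathcal K=E\,\partial/\partial p_z$ acts on functions of $n_z$ by

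$$\mathcal KP_\ell=n_zP_\ell+(1-n_z^2)P_\ell'=\frac{\ell(\ell+2)P_{\ell-1}-(\ell^2-1)P_{\ell+1}}{2\ell+1}.$$

Covariance and an integration by parts show that $B(\mathcal KY,Y')+B(Y,\mathcal KY')$ equals $B(Y,Y')$ with an extra factor $p_z$ in the integrand.

Take $Y=P_\ell$ and $Y'=P_{\ell+1}$, and use $(\ell-1)N_{\ell+1}=(\ell+3)N_\ell$. The first expression is

$$\frac{\Phi}{32}\,\frac{(\ell+3)N_\ell}{(2\ell+1)(2\ell+3)}\;(\ell+1)(b_\ell-b_{\ell+1}).$$

By (13) and dominated convergence, the second tends as $X\to0$ to

$$\frac{\Phi}{32}\cdot\frac12\int_{-1}^1 n_z\,P_\ell^2P_{\ell+1}^2\,dn_z=\frac{\Phi}{32}\,\frac{(\ell+3)N_\ell}{(2\ell+1)(2\ell+3)},$$

where $P_\ell^2$ is the associated Legendre function. Hence $b_\ell-b_{\ell+1}\to1/(\ell+1)$, which proves (8) for all $\ell$.

**Massless daughter.** Direct integration of (5) gives

$$u_2=E-\frac{3m^2E}{2p^2}+\frac{3m^4\eta}{2p^3}.$$

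For $y=0$ one has $\mathbf n_l\cdot\mathbf n_\phi=1-m^2/(2E_l\omega)$ and $\langle1/(E_l\omega)\rangle=4\eta/(pE)$. Lemma 1(c) then gives

$$\langle|\Delta|^2\rangle=\langle|E_le_l+\omega e_\phi|^2\rangle-u_2^2=E^2-3m^2+\frac{3m^4\eta}{pE}-u_2^2 .$$

Equivalently,

$$V_2=3-\frac{3\eta}{\sinh\eta\cosh\eta}-\frac94\,\frac{(\sinh\eta\cosh\eta-\eta)^2}{\sinh^4\eta}.\tag{17}$$

The last fraction equals

$$1-\frac{2\eta^2}{3\sinh^2\eta}+\frac{d}{d\eta}\,\frac{2\eta\sinh\eta-\eta^2\cosh\eta-\cosh\eta\sinh^2\eta}{3\sinh^3\eta}.$$

The differentiated function runs from $0$ to $-\frac13$. Using

$$\int_0^\infty\frac{\eta\,d\eta}{\sinh\eta\cosh\eta}=\frac{\pi^2}8,\qquad \int_0^\infty\frac{\eta^2d\eta}{\sinh^2\eta}=\frac{\pi^2}6,$$

one finds $\int_0^\infty(V_2-\frac34)\,d\eta=\frac34-\frac{\pi^2}8$. Thus $\kappa(0)=\frac52-\frac{\pi^2}6$.

## 4 Relaxation

It remains to show that no other momentum dependence lets the anisotropy survive longer. Rescale time so that the prefactor in (11) equals one. Put

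$$\Lambda=\ln(1/m),\qquad \beta=m^\varepsilon,\qquad M=\varepsilon\Lambda,$$

with a small fixed $\varepsilon>0$.

### 4.1 Control of the Fast Modes

Define the following energy windows:

- $W_H=[\beta,M]$ for the parent;
- $W_l=[y^2\beta,M]$ for a massive daughter;
- $W_a=[d\,m^2/(4M),\,M]$ for a massless daughter.

Set

$$\|\delta\|_W^2=\sum_a\int_{W_a}\delta_a^2\,\frac{dE_a}{E_a}.$$

Let $I=[d/8,d/4]$, using the smallest $d$ if there are several channels.

**Lemma 2.** Suppose $w\gtrsim e^{-E}$ and $\int_I(\delta_\phi/\omega)\,d\omega=0$. Then

$$m^2\|\delta\|_W^2\lesssim e^{CM}D[\delta],\tag{18}$$

with $C$ independent of $\varepsilon$.

*Proof.* Put $\psi_a=\delta_a/p_a$. Let $\vartheta_a$ be the angle between $\mathbf n_a$ and $\mathbf n_H$, so that $p_a\sin\vartheta_a=k$ for both daughters.

Use $\mathbf n_H$ as polar axis. The daughters lie at opposite azimuths, so the component of $A_\delta$ with azimuthal number one gives

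$$k\,\big|\psi_lP_\ell'(\cos\vartheta_l)-\psi_\phi P_\ell'(\cos\vartheta_\phi)\big|\lesssim|A_\delta|.\tag{19}$$

Next project $A_\delta$ orthogonally to $e_H$. Since $1-P_\ell(\cos\vartheta)^2\asymp\sin^2\vartheta$ on $[0,\pi]$,

$$k|\psi_l|\lesssim|A_\delta|+k|\psi_\phi|,\qquad k|\psi_\phi|\lesssim|A_\delta|+k|\psi_l|.\tag{20}$$

By (10), the region

$$d\,m^2/E_l\le\omega\le d\,E_l/4,\qquad E_l\ge2m,$$

is kinematically allowed, and $k^2\asymp m^2\omega/E$ on it. Steps 1–4 use only this region and energies $E\lesssim M$, where $1/w\lesssim e^{CM}$.

*Step 1.* On $E_l\in[1,2]$, $\omega\in I$, one has $k\asymp m$ and $P_\ell'(\cos\vartheta_a)=P_\ell'(1)[1+O(m^2)]$. Square (19) and integrate. The cross term in $(\psi_l-\psi_\phi)^2$ vanishes because $\psi_\phi$ has zero mean on $I$. Absorbing the $O(m^2)$ errors gives

$$m^2\int_1^2\psi_l^2\,dE_l+m^2\int_I\psi_\phi^2\,d\omega\lesssim D[\delta].\tag{21}$$

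*Step 2.* Put $M'=4M/d$. Apply the first inequality of (20) on $E_l\in[M',2M']$, $\omega\in I$. This gives

$$m^2\int_{M'}^{2M'}\psi_l^2\,dE_l\lesssim e^{CM}D[\delta].$$

*Step 3.* Apply the second inequality of (20) on $E_l\in[M',2M']$, $\omega\in W_\phi$. This gives

$$m^2\int_{W_\phi}\omega\,\psi_\phi^2\,d\omega\lesssim e^{CM}D[\delta],$$

which is the $\phi$ part of (18).

*Step 4.* If $y=0$, exchange the two daughters in Steps 2 and 3. If $y>0$, apply the first inequality of (20) on $E_l\in W_l$, $d\,E_l/8\le\omega\le d\,E_l/4$, where $k\asymp m$. This gives

$$m^2\int_{W_l}E_l\psi_l^2\,dE_l\lesssim e^{CM}D[\delta]+m^2\int_{W_\phi}\omega\,\psi_\phi^2\,d\omega .$$

In both cases the $l$ part of (18) follows.

*Step 5.* Integrate $\delta_H^2\le3(|A_\delta|^2+\delta_l^2+\delta_\phi^2)$ against $dE\,d\omega/E^2$, over $E\in W_H$ and $d\,E/8\le\omega\le d\,E/4$. Both daughters lie in their windows, and $\beta\ge m$. This gives the $H$ part. ∎

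### 4.2 Proof of the Exponential Law

Let $\gamma=D[u]/\|u\|^2$ be the rate in the rescaled units. By (7), $\gamma\asymp m^4\Lambda$. Write $R[\chi]^2=D[\chi]+\gamma\|\chi\|^2$. The key estimate is

$$\big|D[u,\chi]-\gamma\,(u,\chi)\big|\lesssim m^\alpha\gamma^{1/2}R[\chi]\qquad\text{for all }\chi.\tag{22}$$

To prove it, let $c$ be the mean of $\chi_\phi/\omega$ over $I$, and put $\delta=\chi-cu$. Then $|c|\lesssim\|\chi\|$, so $R[\delta]\lesssim R[\chi]$. Lemma 2 applies to $\delta$. The left side of (22) vanishes for $\chi=u$, so $\chi$ may be replaced there by $\delta$.

Define a modified weight

$$\tilde w=\begin{cases}w_0,&E<\beta,\\ w,&\beta\le E\le M,\\ 0,&E>M.\end{cases}$$

Let $r_a(E_a)$ be the integral of $\tilde w\Delta_a$ over the remaining energy. Then

$$D[u,\delta]=\iint(w-\tilde w)\,\Delta\cdot A_\delta\;dE\,d\omega+\sum_a\pm\int r_a\delta_a\,dE_a,$$

with the plus sign for the parent. Together with $\gamma(u,\delta)$, there are three terms to bound.

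**The change of weight.** Lemma 1(a) gives

$$\iint\frac{(w-\tilde w)^2}{w}\,|\Delta|^2\,dE\,d\omega\lesssim m^4(\beta^2+e^{-M}).$$

By Cauchy–Schwarz, the first term is $\lesssim(\beta+e^{-M/2})\gamma^{1/2}R[\chi]$.

**The residuals.** By Lemma 1(c), $\tilde w$ may be replaced in $r_a$ by $\tilde w-w_0$. This function is bounded and vanishes for $E<\beta$. Combining the two forms of $r_a$ with (10) shows that $r_a$ vanishes outside $W_a$.

Inside $W_a$, integrate Lemma 1(b) over $E\ge\beta$. For massive $a$ one has $E\asymp E_a$, and the result is $O(m^4\Lambda/E_a^2)$. For massless $a$, put $E_*=\max(\beta,E_a)$. The result is then $O\big(m^4\Lambda/E_*^2+m^4/(E_*E_a)\big)$. In all cases

$$|r_a|\lesssim\frac{m^4\Lambda}{\beta E_a}.$$

Since $\int_{W_a}dE_a/E_a\lesssim\Lambda$, Lemma 2 gives

$$\sum_a\int|r_a\delta_a|\,dE_a\lesssim\frac{m^4\Lambda^{3/2}}{\beta}\|\delta\|_W\lesssim\frac{m\Lambda e^{CM}}{\beta}\,\gamma^{1/2}R[\chi].$$

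**The overlap.** Split $(u,\delta)$ at the edges of the windows and use $|u_\ell|\le E$:

$$|(u,\delta)|\lesssim\|\delta\|_W+(\beta+M^2e^{-M/2})\|\delta\|.\tag{23}$$

Hence

$$\gamma|(u,\delta)|\lesssim\big(m\Lambda^{1/2}e^{CM}+\beta+M^2e^{-M/2}\big)\gamma^{1/2}R[\chi].$$

For small enough $\varepsilon$, all three error factors are bounded by a positive power of $m$. This proves (22).

Now let $\nu$ be the spectral measure of $L$ for the vector $u/\|u\|$. Choosing $\chi=(L+\gamma)^{-1}(L-\gamma)u$ in (22) gives

$$\int\frac{(\lambda-\gamma)^2}{\lambda+\gamma}\,\nu(d\lambda)\lesssim m^{2\alpha}\gamma .$$

For all $t\ge0$ one has $|e^{-\lambda t}-e^{-\gamma t}|\le|\lambda-\gamma|/\max(\lambda,\gamma)$. The square of this bound is at most $2(\lambda-\gamma)^2/[\gamma(\lambda+\gamma)]$. Integration against $\nu$ proves (6) and completes Theorem 1. ∎

### 4.3 Free Streaming

The same rates close the Boltzmann hierarchy. Keep the hypothesis of Theorem 1 and use units with $\Gamma_2=1$. Fix a wave vector $\mathbf q$, a Laplace variable $s>0$ and a source $S(\mathbf n)$ with finitely many multipoles. Metric perturbations give sources of the form $ES$, up to $O(X^2)$.

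Let $\chi$ and $F=\sum_\ell F_\ell$ solve

$$(s+i\mathbf q\cdot\mathbf p/E+L)\chi=ES,\qquad (s+i\mathbf q\cdot\mathbf n)F+\sum_{\ell\ge2}\Gamma_\ell F_\ell=S,$$

where the second equation is projected onto $\ell\le\ell_{\max}$.

**Corollary.** $\limsup_{X\to0}\|\chi-EF\|\le C'/\ell_{\max}^2$, with $C'$ independent of $\ell_{\max}$.

*Proof.* Insert $U_F$ in the first equation. For $\ell\le1$ its collision term vanishes exactly. For $2\le\ell\le\ell_{\max}$, Eq. (22) replaces that term by $\Gamma_\ell U_{F_\ell}$, with an error that tends to zero in the norm dual to $R$. Replacing $U_F$ by $EF$, and $\mathbf p/E$ by $\mathbf n$, costs $O(X^2)$.

The only other residual is the truncation term, of size $|\mathbf q|\,\|F_{\ell_{\max}}\|$. Taking the inner product of the second equation with $F$ gives

$$\Gamma_{\ell_{\max}}\|F_{\ell_{\max}}\|^2\le\|S\|^2/s,$$

and $\Gamma_\ell\to N_\ell/24$ by (7). Finally, the real part of the quadratic form of the first operator is $s\|\cdot\|^2+D$. It therefore bounds $\|\chi-U_F\|$ by these residuals. ∎

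### 4.4 Vanishing Chemical Potential

For $z_\phi=1$ the weight is $w\asymp e^{-E}(1+1/\omega)$. In the rescaled units, $X^4/\tau$ corresponds to $m^3$. Lemma 1(a) gives

$$D[u]\lesssim m^4\int_m^\infty\frac{dE}{E^2}\,e^{-E}\Big(E+\ln\frac{2E}{m}\Big)\lesssim m^3 .$$

Jensen's inequality yields the left side of (9).

For the right side, take any $\chi$ and define $c$ and $\delta$ as in Section 4.2. Now put $\psi_a=\chi_a/p_a$. Let $\overline{\psi_\phi^2}$ be the mean of $\psi_\phi^2$ over $J=[Km,2Km]$, where $K$ is a large fixed number. On $J$ one has $1+f_\phi\asymp1/m$. The claim is that

$$c^2\lesssim D[\chi]/m^3.\tag{24}$$

**Hard partners tie $\psi_\phi$ to $c$.** Equation (21), applied to $\delta$, gives

$$\int_1^2(\psi_l-c)^2dE_l\lesssim D[\chi]/m^2+c^2m .$$

On $E_l\in[1,2]$, $\omega\in J$, one has $k^2\asymp m^3$ and $\vartheta_a^2=O(m)$. Apply (19) to $\chi$ on this rectangle and absorb the term $c^2m$. The result is

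$$c^2\lesssim\overline{\psi_\phi^2}+D[\chi]/m^3 .$$

**Soft partners bound $\psi_\phi$.** Take $\omega\in J$ and $E_l\in[8Km/d,\,16Km/d]$. Both angles are small and nonzero, and depend only on $\omega/m$ and $E_l/m$.

Up to fixed positive factors, the components of $e_l$ and $e_\phi$ with azimuthal numbers one and two are

$$(\sin\vartheta_l\,P_\ell',\ \sin^2\vartheta_l\,P_\ell'')\qquad\text{and}\qquad(-\sin\vartheta_\phi\,P_\ell',\ \sin^2\vartheta_\phi\,P_\ell'').$$

Their determinant is positive, since $P_\ell'$ and $P_\ell''$ are positive near $1$. The vector $e_H$ has no such components. By compactness, $|A_\chi|\gtrsim|\chi_\phi|$ on this rectangle. Hence $D[\chi]\gtrsim m^3\,\overline{\psi_\phi^2}$, which proves (24).

It follows that $D[\delta]\lesssim D[\chi]$. Lemma 2 and Eq. (23), which remains valid here, now give

$$|(u,\chi)|\lesssim(D[\chi]/m^3)^{1/2}+m^\alpha\|\chi\|.$$

Set $\chi=e^{-tL}u$ and use $D[\chi]\le\|u\|^2/(2et)$. This is the right side of (9), and Theorem 2 is proved. ∎

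## 5 Physics Implications

### 5.1 Comparison with the Separable Ansatz

Ref. [4] inserts $\chi\propto p^2/E$ and takes moments with weight $E(p/E)^\ell$. For $E\gg m_a$,

$$E(p/E)^j-u_\ell\simeq\Big[\frac{\ell(\ell+1)}2-j\Big]\frac{m_a^2}{2E}.$$

This adds to (13) a term independent of the azimuth. At leading logarithm it replaces $N_\ell/32$ by

$$\frac{N_\ell}{32}+\frac14\Big[\frac{\ell(\ell+1)}2-\ell\Big]\Big[\frac{\ell(\ell+1)}2-2\Big]=\alpha_\ell .$$

The published coefficients are thus reproduced, and their second term is an artifact of the ansatz. The gas removes it by an $O(X^2)$ adjustment of its momentum distribution.

| $\ell$ | ansatz, $\alpha_\ell$ | exact, $N_\ell/32$ | ratio | bracket in (8) for $y=0$ |
|---|---|---|---|---|
| 2 | $1$ | $3/4$ | $3/4$ | $\ln(1/X)-0.529$ |
| 3 | $27/4$ | $15/4$ | $5/9$ | $\ln(1/X)-0.862$ |
| 4 | $93/4$ | $45/4$ | $15/31$ | $\ln(1/X)-1.112$ |

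**Table 1:** Leading coefficients and constants for MB statistics. The ratio tends to $1/3$ as $\ell\to\infty$. The bracket in (3) is $\ln(1/X)-1.077$ for all $\ell$.

There is also a difference in normalization. Evaluating the ansatz with (2), I obtain the prefactor $1/24$ where (3) has $1/12$. I have not traced this factor, which may reflect a convention for the width. Relative to (3) as printed, the ratios in Table 1 are halved, so the quadrupole ratio is $3/8$.

### 5.2 Three Neutrinos

Suppose all three channels among the neutrino mass states are in equilibrium. The conditions

$$z_3=z_2z_\phi,\qquad z_2=z_1z_\phi,\qquad z_3=z_1z_\phi$$

(with states ordered by mass) force $z_\phi=1$, so Theorem 2 applies. The damping then exceeds the fifth-power rate by a factor of order $1/[X\ln(1/X)]$, an effect that MB statistics miss. Bose enhancement of the decay width itself is studied in Ref. [8].

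### 5.3 Future Outlook

The theorems are asymptotic in $X$. Their error constants are not evaluated and are not uniform as $y\to1$ or $z_\phi\to1$. The coefficient of the $X^4$ law is not determined.

The background is taken to be static, so using the rates in an expanding Universe requires the adiabatic approximation, as in Refs. [3, 4]. For $m_H=0.05$ eV, $X$ reaches about $0.3$ at recombination, where power corrections may matter. A revised numerical lifetime limit needs a new CMB fit, and none is claimed here.

## 6 Neutrino Decay: Summary

Decays and inverse decays in a relativistic neutrino gas almost conserve the BMS supermomenta. For MB statistics, or a negative chemical potential of $\phi$, these modes decay exponentially at the rate $\Gamma_\ell$ and close the Boltzmann hierarchy. This establishes the fifth-power law behind the cosmological lifetime limit and replaces its ansatz-dependent coefficients by the exact ones in Eqs. (7) and (8). With Bose statistics at zero chemical potential, the law changes to a fourth power.
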